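\documentclass[a4paper,reqno,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\title{Uniqueness of ground states and non uniqueness of nodal states for fully nonlinear scalar field equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the decaying solutions of
$$F(D^2u)-u+|u|^{p-1}u=0\quad\hbox{in }\R^N,$$
where $F$ is an arbitrary uniformly elliptic, rotationally invariant and positively homogeneous operator. We prove that there is a critical exponent $p^*(F)$ such that the equation has exactly one positive decaying solution, up to translations, if $1<p<p^*(F)$, and none if $p\ge p^*(F)$. The solution is nondegenerate whenever the equation can be linearized along it. Uniqueness holds for nonlinearities of Serrin--Tang type, and requires neither convexity nor smoothness of $F$. By contrast, the uniqueness of radial solutions with a given number of nodes, conjectured by Berestycki and Lions and proved by Tang for the Laplacian, is false in this class of operators.
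\end{abstract}

\section{Introduction}

The subject of this paper is the uniqueness question for the fully nonlinear scalar field equation
\begin{equation}\label{P}
F(D^2u)+f(u)=0\quad\hbox{in }\R^N,\qquad u(x)\to0\ \hbox{ as }|x|\to\infty ,
\end{equation}
where $N\ge2$ and the model nonlinearity is $f(u)=|u|^{p-1}u-u$, with $p>1$. A \emph{ground state} is a positive solution of \eqref{P}. A \emph{$k$-node state} is a radial solution with $u(0)>0$ whose profile changes sign exactly $k$ times. We also consider the Dirichlet problem
\begin{equation}\label{D}
\left\{\begin{array}{cl}
F(D^2u)+f(u)=0,\quad u>0&\hbox{in }B(0,R)\\
u=0&\hbox{on }\partial B(0,R).
\end{array}\right.
\end{equation}
Solutions are continuous viscosity solutions; the radial ones turn out to be classical.

It will emerge that the theory of positive solutions depends only on ellipticity and on the invariance under rotations and dilations, while the theory of nodal solutions does not.
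\smallskip

We first review the case of the Laplacian. For the model nonlinearity a ground state exists if and only if $(N-2)p<N+2$, see \cite{BL}, the necessity being a consequence of Pohozaev's identity. Its uniqueness was proved by Kwong \cite{K}, after the works of Coffman \cite{C} and of McLeod and Serrin \cite{MS}. Kwong's analysis also gives its nondegeneracy. For $N\ge3$, Serrin and Tang \cite{ST} obtained uniqueness for all $f$ which are nonpositive on an interval $(0,b]$, positive afterwards, and such that $sf'(s)/f(s)$ is nonincreasing for $s>b$. Their proof uses an identity of Pohozaev type. Berestycki and Lions \cite{BL} conjectured that the $k$-node state is unique as well. This was proved by Tang \cite{T} for the model nonlinearity and $N\ge3$; see \cite{CW,GJL} for recent results with two powers.

We now turn to fully nonlinear operators. Throughout the paper, $F$ is a function on the space $\mathcal S_N$ of symmetric matrices such that, for some $0<\lambda\le\Lambda$,
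\begin{gather}
\lambda\tr M'\le F(M+M')-F(M)\le\Lambda\tr M'\qquad\hbox{if }M'\ge0,\label{ell}\\
F(O^tMO)=F(M)\qquad\hbox{if $O$ is orthogonal},\label{rot}\\
F(tM)=tF(M)\qquad\hbox{if }t>0.\label{hom}
\end{gather}
If $\mu_1\le\dots\le\mu_N$ are the eigenvalues of $M$, the main examples are Pucci's operators
$$\mathcal M^+(M)=\Lambda\sum_{\mu_i>0}\mu_i+\lambda\sum_{\mu_i<0}\mu_i,\qquad \mathcal M^-(M)=-\mathcal M^+(-M).$$
Other examples, in general neither convex nor concave, are the sums $\sum c_i\mu_i$ with $c_i>0$. The dimension-like number $\tilde N>1$ of $F$ is defined by
$$F\big(\diag(\tilde N-1,-1,\dots,-1)\big)=0 .$$

Felmer and Quaas \cite{FQ1} discovered the critical exponents $p^*_\pm$ for the radial solutions of $\mathcal M^\pm(D^2u)+u^p=0$, and in \cite{FQ3} they extended this notion to a class of convex or concave extremal operators. In \cite{FQ2} they proved existence results for Pucci's operators with $f(u)=u^p-u$ and $p<p^*_\pm$. The closest predecessor of the present paper is the work of Felmer, Quaas and Tang \cite{FQT}, to whom the uniqueness theory for Pucci's operators with the model nonlinearity is due.

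Pucci's operators are special in that a radial solution solves a semilinear equation on each interval where $u'$ and $u''$ keep their signs. For a general $F$ there is no such reduction, and no identity of Pohozaev type is available, even locally. As far as we know, in this generality the uniqueness of ground states, the range of existence, and the uniqueness of nodal states were all open.

We answer these three questions. Our hypotheses on $f$ are the following:
\begin{itemize}
\item[(f1)] $f$ is locally Lipschitz on $[0,\infty)$, $f(0)=0$, and $f$ is nonincreasing near $0$;
\item[(f2)] there are $0<b<c\le\infty$ such that $f>0$ in $(b,c)$ and $f\le0$ elsewhere;
\item[(f3)] $f\in C^1(b,c)$, and $g(s):=sf'(s)/f(s)$ is nonincreasing in $(b,c)$.
\end{itemize}
Condition (f3) says that $\log f(e^t)$ is concave. Besides $s^p-s$, an example is $-\omega s+s^p-s^m$, with $1<p<m$ and $\omega>0$ small enough for (f2) to hold.

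\begin{theo}\label{uniq}
Assume {\rm (f1)--(f3)}. Then:
\begin{itemize}
\item[(i)] Problem \eqref{P} has at most one ground state, up to translations.
\item[(ii)] If $f(s)/s$ is strictly increasing in $(0,\infty)$, problem \eqref{D} has at most one solution.
\item[(iii)] Let $f\in C^1([0,\infty))$ with $f'(0)<0$, and let $u$ be a ground state such that $F$ is differentiable at $D^2u(x)$ for a.e.\ $x$. Then every bounded solution $w\in W^{2,N}_{\rm loc}(\R^N)$ of
$$\tr\big(DF(D^2u)\,D^2w\big)+f'(u)\,w=0$$
is a linear combination of $\partial_1u,\dots,\partial_Nu$. The differentiability assumption always holds for $F=\mathcal M^\pm$.
\end{itemize}
\end{theo}

The proof rests on one observation. If $X=-ru'/u$ is taken as the independent variable, the radial equation becomes a system for $u$ and $r^2f(u)/u$, and ellipticity and (f3) say precisely that this system is cooperative. The same structure shows that $X$ is monotone along a ground state as long as $f(u)>0$, so that the change of variable is legitimate. Variables of Emden--Fowler type were used for Pucci's operators in \cite{FQ1,MNP}, and the monotonicity of $X$ is a well known step in the semilinear theory \cite{K}. Where $f\le0$ we compare solutions at equal heights, in the spirit of the separation lemmas of Peletier and Serrin \cite{PS} and of Kaper and Kwong \cite{KK}.

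The cooperative structure also replaces Pohozaev's identity in the question of existence.

\begin{theo}\label{crit}
There is an exponent $p^*=p^*(F)\in(1,\infty]$ with the following properties.
\begin{itemize}
\item[(i)] Let $p>1$. The equation $F(D^2u)+u^p=0$ has a positive solution in a ball, vanishing on the boundary, if and only if $p<p^*$. It has a positive radial solution in $\R^N$ if and only if $p\ge p^*$. Moreover,
$$p^*=\infty\ \hbox{ if }\tilde N\le2,\qquad \frac{\tilde N}{\tilde N-2}<p^*<\infty\ \hbox{ if }\tilde N>2 .$$
\item[(ii)] Assume {\rm (f1)--(f3)} with $c=\infty$, $f<0$ in $(0,b)$, and $p:=\lim_{s\to\infty}g(s)>1$. If $p<p^*$, there is a ground state, and \eqref{D} is solvable for every $R>0$. If $p\ge p^*$, there is no ground state, and \eqref{D} is solvable for no $R$.
\end{itemize}
\end{theo}

For the operators of \cite{FQ1,FQ3}, the exponent in (i) is the one found there. For $f(u)=u^p-u$, the two theorems give exactly one ground state and exactly one solution in each ball when $p<p^*$, and none when $p\ge p^*$. In particular, the range $p<p^*_\pm$ of \cite{FQ2} is optimal.

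Our last result shows that the conjecture of Berestycki and Lions does not extend to this class of operators.

\begin{theo}\label{nodal}
Let $N\ge3$, $1<p<\frac{N+2}{N-2}$ and $\eta>0$. There is an operator $F$ satisfying \eqref{ell}--\eqref{hom} and
$$|F(M)-\tr M|\le\eta\,\|M\|\qquad\hbox{for all }M\in\mathcal S_N,$$
such that the equation $F(D^2u)-u+|u|^{p-1}u=0$ has at least two $1$-node states.
\end{theo}

The operator of Theorem \ref{nodal} is close to the Laplacian in its values, but we do not claim that its ellipticity ratio is close to $1$. Whether nodal states are unique for Pucci's operators remains open.

\section{Positive solutions: proof of Theorem \ref{uniq}}

The proof has four parts: the reduction to an ordinary differential equation, the analysis of the region where $f>0$, the comparison of two solutions, and the study of the linearized equation. In this section and in the next one we set $f=0$ on $(-\infty,0)$.

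\subsection{The radial equation}

By \eqref{ell}, for each $(q,y)\in\R^2$ there is a unique number $G(q,y)$ such that
$$F\big(\diag(-G(q,y),-q,\dots,-q)\big)+y=0 .$$
The function $G$ is positively homogeneous of degree one, and for $h\ge0$
\begin{equation}\label{G}
\frac h\Lambda\le G(q,y+h)-G(q,y)\le\frac h\lambda,\qquad
\frac{\lambda}{\Lambda}\,h\le\frac{G(q,y)-G(q+h,y)}{N-1}\le\frac\Lambda\lambda\, h .
\end{equation}
For the Laplacian, $G=y-(N-1)q$. We set
$$\nu=\tilde N-2,\qquad\kappa=-F(-I)>0,$$
so that $G(1,0)=-1-\nu$ and $G(1,\kappa)=1$. For a radial function we always write $v=-u'$. The radial initial value problem is
\begin{equation}\label{ode}
v'=G\Big(\frac vr,f(u)\Big),\qquad u(0)=\alpha,\quad v(0)=0 ,
\end{equation}
where $u$ is $C^1$ for $r\ge0$ and $C^2$ for $r>0$.

The singularity at the origin has a favourable sign. Indeed, if $v_1(0)=v_2(0)=0$ and $h\ge0$, then
\begin{equation}\label{sing}
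v_1'\le G\Big(\frac{v_1}r,y(r)\Big)+h(r),\quad v_2'\ge G\Big(\frac{v_2}r,y(r)\Big)
\quad\Longrightarrow\quad v_1(r)-v_2(r)\le\int_0^rh ,
\end{equation}
because $(v_1-v_2)'\le h$ wherever $v_1>v_2$.

\begin{lem}\label{ivp}
Let $f$ be locally Lipschitz on $\R$.
\begin{itemize}
\item[(i)] Problem \eqref{ode} has a unique solution, which exists as long as $f(u)$ stays bounded. It is $C^2$ up to $r=0$, and $|v(r)|\le r\max_{[0,r]}|G(0,f(u))|$. The number $v'(0)$ has the sign of $f(\alpha)$, and it equals $f(\alpha)/\kappa$ if $f(\alpha)>0$.
\item[(ii)] If $\tilde v'=G(\tilde v/r,f(\tilde u))+h(r)$ and $\tilde v(0)=0$, then on a common interval of definition $[0,R]$
$$|\tilde u-u|+\frac{|\tilde v-v|}r\le C\big(|\tilde u(0)-\alpha|+\|h\|_\infty\big).$$
Here $C$ depends only on $R$, $\lambda$ and the Lipschitz constant of $f$ on the ranges of $u$ and $\tilde u$.
\end{itemize}
\end{lem}

\begin{proof}
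By \eqref{G} and \eqref{sing},
$$|\tilde v-v|(r)\le\int_0^r\big(\lambda^{-1}|f(\tilde u)-f(u)|+|h|\big).$$
Gronwall's lemma gives (ii), and hence uniqueness. Comparison with the zero function in \eqref{sing} gives the bound on $|v|$.

For existence, truncate $f$ and replace $v/r$ by $v/(r+\epsilon)$ in the equation. The bound on $|v|$ still holds, so $v'$ is bounded independently of $\epsilon$ and we may let $\epsilon\to0$.

Finally, let $q_0$ be the unique solution of $q_0=G(q_0,f(\alpha))$. It has the sign of $f(\alpha)$, and it is $f(\alpha)/\kappa$ when $f(\alpha)>0$. Comparing $v$ with $q_0r$ we get $v=q_0r+o(r)$, and then $v'\to q_0$ by the equation.
\end{proof}

We use the symmetry theorem of Da Lio and Sirakov \cite{DS}. It states that, if $F$ satisfies \eqref{ell}--\eqref{hom} and $f$ is locally Lipschitz, every solution of \eqref{D} is radial and decreasing. If moreover $f$ satisfies (f1), every ground state is radial and decreasing about some point.

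Let us call a solution of \eqref{ode} \emph{admissible} if, for some $R\in(0,\infty]$,
$$u>0\ \hbox{ and }\ v>0\ \hbox{ in }(0,R),\qquad \lim_{r\to R}u(r)=0 .$$

\begin{lem}\label{red}
Radial viscosity solutions solve \eqref{ode}. Under {\rm (f1)--(f2)}, ground states (after a translation) and solutions of \eqref{D} are admissible. Every admissible solution satisfies $\alpha\in(b,c)$, and also $v(R)>0$ if $R<\infty$.
\end{lem}

\begin{proof}
Viscosity solutions are $C^1$ in the interior \cite{CC}. Using radial test functions, we see that the profile solves $-u''=G(-u'/r,f(u))$ for $r>0$ in the viscosity sense, the right hand side being a given continuous function. Hence it is $C^2$ and solves \eqref{ode}.

For ground states and solutions of \eqref{D} we have $v\ge0$ by \cite{DS}. At a zero of $v$ in $(0,R)$ we would have $v'=0$, hence $f(u)=0$, and $u$ would be constant by uniqueness. Uniqueness also excludes $v(R)=0$ and $f(\alpha)=0$. Since $v'(0)\ge0$, we conclude that $f(\alpha)>0$.
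\end{proof}

\subsection{A cooperative system in the region where $f$ is positive}\label{plane}

Until Corollary \ref{mono} we only assume that $f$ is locally Lipschitz, that it is positive in $(b,c)$, and that (f3) holds. We allow $b=0$, so as to include pure powers.

Let $\alpha\in(b,c)$, and let $[0,\rho)$ be the maximal interval on which $u>b$. We have $v>0$ in $(0,\rho)$, since $v'=G(0,f(u))$ would be positive at a first zero of $v$. Therefore $g(u(r))$ is nondecreasing in $r$. Define
$$X=\frac{rv}u,\qquad Y=\frac{r^2f(u)}u,\qquad H(x,y)=x+x^2+G(x,y).$$
By homogeneity,
\begin{equation}\label{XY}
rX'=H(X,Y),\qquad rY'=Y\big(2-(g(u)-1)X\big).
\end{equation}
The first equation holds wherever $u>0$. The function $H$ is locally Lipschitz and strictly increasing in $y$, and
\begin{equation}\label{H0}
H(x,0)=x(x-\nu)\qquad\hbox{for }x\ge0 .
\end{equation}
By Lemma \ref{ivp}, as $r\to0$ we have $X\to0$, $Y/X\to\kappa$ and $rX'/X\to2$. In particular $X'>0$ for small $r>0$.

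On any subinterval of $(0,\rho)$ where $X'>0$ we can use $x=X(r)$ as the independent variable. This gives
\begin{equation}\label{coop}
\frac{d\log Y}{dx}=\frac{2-(g(u)-1)x}{H(x,Y)},\qquad \frac{d\log u}{dx}=-\frac{x}{H(x,Y)} .
\end{equation}
The first right hand side is nondecreasing in $u$, and the second one is increasing in $Y$.

\begin{lem}\label{comp}
Let $g_1\ge g_2$ be continuous on $(x_0,x_1)\subset(0,\infty)$, and let $Y_1,Y_2>0$ satisfy there
$$H(x,Y_i)>0,\qquad \frac{d\log Y_i}{dx}=\frac{2-(g_i(x)-1)x}{H(x,Y_i)} .$$
Assume either that $Y_1\le Y_2$ near $x_0$, or that $x_0=0$, $g_2$ is bounded near $0$ and $Y_1/Y_2\to1$ as $x\to0$. Then $Y_1\le Y_2$ in $(x_0,x_1)$.
\end{lem}

\begin{proof}
The function $Y_1$ is a subsolution of the equation for $Y_2$, whose right hand side is locally Lipschitz in $Y$ on $\{H>0\}$. This settles the first case.

In the second case, $2-(g_2-1)x>0$ for small $x$. For such $x$, the function $\log(Y_1/Y_2)$ is nonincreasing wherever it is positive. Since it tends to $0$ as $x\to0$, it is nonpositive near $0$, and we are back in the first case.
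\end{proof}

The next lemma is the key to the whole argument. It is obtained by comparing a trajectory with its own past.

\begin{lem}\label{trap}
Suppose that $X'$ vanishes in $(0,\rho)$. Let $r_0$ be its first zero, and let $x_0=X(r_0)$. Then
$$x_0<\nu,\qquad \big(g(u(r_0))-1\big)x_0>2,\qquad X\le x_0\ \hbox{ in }(0,\rho).$$
\end{lem}

\begin{proof}
Let $y_0=Y(r_0)>0$ and $g_0=g(u(r_0))$. Since $0=H(x_0,y_0)>H(x_0,0)$, we have $x_0<\nu$ by \eqref{H0}.

Suppose that $(g_0-1)x_0\le2$. In $(0,r_0)$ we have $g(u)\le g_0$ and $0<X<x_0$, so that $(g(u)-1)X\le2$. Hence $Y\le y_0$ there, and
$$rX'\le H(X,y_0)\le C(x_0-X).$$
By Gronwall's lemma $X$ cannot reach the value $x_0$ at $r_0$, which is absurd.

Suppose now that $X$ exceeds $x_0$ somewhere in $(0,\rho)$, and let $r_1=\inf\{r:X(r)>x_0\}\ge r_0$. Then $X(r_1)=x_0$ and $X'(r_1)\ge0$.

If $X'(r_1)=0$, then $Y(r_1)=y_0$. Moreover $Y'(r_1)<0$, because $g(u(r_1))\ge g_0$ and $(g_0-1)x_0>2$. In a right neighbourhood of $r_1$ we thus have $rX'\le H(X,y_0)\le C|X-x_0|$, and therefore $X\le x_0$. This contradicts the definition of $r_1$.

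If $X'(r_1)>0$, let $r_2\in[r_0,r_1)$ be the last zero of $X'$ before $r_1$, and let $x_2=X(r_2)\in(0,x_0)$. The arcs $r\in[r_2,r_1]$ and $r\in(0,r_0]$ define two graphs $Y_1$ and $Y_2$, respectively, over $[x_2,x_0]$. The corresponding values of $g(u)$ satisfy $g_1\ge g_2$. Also
$$H(x_2,Y_1(x_2))=0<H(x_2,Y_2(x_2)),$$
so that $Y_1(x_2)<Y_2(x_2)$. Lemma \ref{comp} yields $Y(r_1)\le y_0$. Hence $X'(r_1)\le0$, again a contradiction.
\end{proof}

For the rest of this section, $f$ satisfies (f1)--(f3).

\begin{cor}\label{mono}
Every admissible solution satisfies $X'>0$ in $(0,\rho)$ and $X(\rho)\ge\nu$. If $f<0$ in $(0,b)$, then $X(\rho)>\nu$.
\end{cor}

\begin{proof}
In $[\rho,R)$ we have $Y\le0$, so that $rX'\le X(X-\nu)$. If $X<\nu$ at some point of this interval, then $X\le Cr^{-\epsilon}$ from that point on, for some $\epsilon>0$. Since $(\log u)'=-X/r$, this prevents $u$ from tending to $0$. Hence $X\ge\nu$ in $[\rho,R)$, and Lemma \ref{trap} shows that $X'$ has no zero in $(0,\rho)$.

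If $X(\rho)=\nu$, the differential inequality also gives $X\le\nu$ in $[\rho,R)$. Then $X\equiv\nu$ and $Y\equiv0$ there, that is, $f\equiv0$ in $(0,b)$.
\end{proof}

\subsection{Comparison of two solutions and uniqueness}

Let $u_1,u_2$ be admissible solutions with $\alpha_1<\alpha_2$. For $s\in(0,\alpha_1)$ we denote by $r_i(s)$ the radius at which $u_i=s$, and by $v_i(s)$ and $X_i(s)$ the values of $v$ and $X$ at that radius. Then
\begin{equation}\label{level}
-\frac{dv_i}{ds}=\frac{G(v_i/r_i,f(s))}{v_i},\qquad
-\frac{dX_i}{ds}=\frac{H\big(X_i,r_i^2f(s)/s\big)}{sX_i},\qquad
\frac d{ds}\log\frac{r_2}{r_1}=\frac1s\Big(\frac1{X_1}-\frac1{X_2}\Big).
\end{equation}

\begin{prop}\label{sep}
We have $X_2(s)>X_1(s)$ for $s\in[b,\alpha_1)$. Moreover, one of the following holds:
\begin{itemize}
\item[(a)] $r_2>r_1$ and $v_2>v_1$ in $(0,\alpha_1)$;
\item[(b)] $r_2<r_1$ and $X_2>X_1$ in $(0,s_0)$, for some $s_0>0$.
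\end{itemize}
\end{prop}

\begin{proof}
By Corollary \ref{mono}, on $[0,\rho_i]$ the solution $u_i$ is a decreasing function $U_i$ of $x\in[0,x_i]$, with $U_i(0)=\alpha_i$ and $U_i(x_i)=b$. On any interval $(0,\bar x)$ where $U_1<U_2$ we have $g(U_1)\ge g(U_2)$. Lemma \ref{comp} then gives $Y_1\le Y_2$, and by \eqref{coop} the quotient $U_2/U_1$ is nondecreasing there. It follows that
$$U_2/U_1\ge\alpha_2/\alpha_1>1\qquad\hbox{in }[0,\min\{x_1,x_2\}].$$
Thus $x_1<x_2$, and $U_2$ reaches each level $s\in[b,\alpha_1)$ later than $U_1$. This is the first assertion.

For $s$ close to $\alpha_1$ we have $r_2>r_1$ and $v_2>v_1$. Let $(s^*,\alpha_1)$ be the maximal interval where $r_2>r_1$. On it $G(v_2/r_2,f)\ge G(v_2/r_1,f)$. By the first equation in \eqref{level} and Gronwall's lemma, $v_2>v_1$ on this interval, and also at $s^*$ if $s^*>0$. If $s^*=0$ we obtain (a).

Otherwise let $s_0=\min\{s^*,b\}$. At $s_0$ we have $X_2>X_1$ and $r_2\le r_1$. This is clear if $s^*\le b$; if $s^*>b$, it follows from the first assertion and the third equation in \eqref{level}. Let $(s_1,s_0]$ be the maximal interval where $X_2>X_1$. In $(s_1,s_0)$ we have $r_2<r_1$ by the third equation, so that $r_2^2f(s)\ge r_1^2f(s)$. If $s_1$ were positive, the second equation and Gronwall's lemma would give $X_2(s_1)>X_1(s_1)$. Hence $s_1=0$, which is (b).
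\end{proof}

\begin{lem}\label{tail}
Let $f$ be nonincreasing in $[m_1,m_2]$. Suppose that in $[r_0,\infty)$, with $r_0>0$,
$$v'=G\Big(\frac vr,f(u)\Big),\qquad \tilde v'\ge G\Big(\frac{\tilde v}r,f(\tilde u)\Big),\qquad \tilde u\ge m_1,\quad u\le m_2 .$$
If $\tilde u(r_0)\le u(r_0)$ and $\tilde v(r_0)>v(r_0)$, then $u-\tilde u$ has a positive limit at infinity.
\end{lem}

\begin{proof}
As long as $\tilde v>v$ we have $m_1\le\tilde u\le u\le m_2$. Hence $f(\tilde u)\ge f(u)$ and $(\tilde v-v)'\ge-C(\tilde v-v)$. Therefore $\tilde v-v=(u-\tilde u)'$ never vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniq} (i)]
By Lemmas \ref{ivp} and \ref{red}, it suffices to exclude two admissible solutions with $R=\infty$ and $\alpha_1<\alpha_2$. Fix $s>0$ so small that $f$ is nonincreasing in $[0,s]$, and that $s<s_0$ in case (b) of Proposition \ref{sep}. Set
$$\tilde u(r)=u_2\big(r+r_2(s)-r_1(s)\big)\ \hbox{ in case (a)},\qquad
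\tilde u(r)=u_2(\theta r),\quad\theta=\frac{r_2(s)}{r_1(s)}<1,\ \hbox{ in case (b)} .$$
For $r\ge r_1(s)$ we have, respectively,
$$\tilde v'=G\Big(\frac{\tilde v}{r+r_2(s)-r_1(s)},f(\tilde u)\Big),\qquad \tilde v'=G\Big(\frac{\tilde v}r,\theta^2f(\tilde u)\Big).$$
Since $\tilde v>0$ and $f(\tilde u)\le0$, in both cases $\tilde v'\ge G(\tilde v/r,f(\tilde u))$. In both cases, at $r=r_1(s)$ we have $\tilde u=u_1$ and $\tilde v>v_1$. By Lemma \ref{tail}, $u_1-\tilde u$ does not tend to zero, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniq} (ii)]
Let $u_1,u_2$ be admissible, with the same finite $R$ and $\alpha_1<\alpha_2$. In case (b), the quotient $r_2/r_1$ is less than $1$ and increasing in $(0,s_0)$, so it cannot tend to $1$ as $s\to0$. Thus (a) holds, and $u_2>u_1$ in $[0,R)$.

We now compare the solutions at equal radii. The functions $Y_i$ are bounded, and $Y_2>Y_1$ because $f(s)/s$ is increasing. The functions $W_i=1/X_i$ are continuous on $(0,R]$, vanish at $R$, and satisfy
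$$rW_i'=-1-W_i-W_i\,G(1,W_iY_i).$$
Hence $(W_1-W_2)'\ge-C|W_1-W_2|$ away from the origin. Since $X_i\sim r^2f(\alpha_i)/(\kappa\alpha_i)$ as $r\to0$, we have $W_1>W_2$ for small $r$. It follows that $W_1(R)>W_2(R)$, a contradiction.
\end{proof}

\subsection{The linearized equation}\label{lin}

Let $u$ be a solution of \eqref{ode}, with $f\in C^1$ on its range, and assume that $G$ is differentiable at $(v/r,f(u))$ for a.e.\ $r$. Let $n(r)=-G_q$ and $a(r)=G_y$, evaluated at that point. By \eqref{G}, both functions lie between two positive constants. Set
$$\mathcal Lw=w''+\frac nr\,w'+af'(u)\,w,\qquad \sigma(r)=\exp\int_1^r\frac{n(t)}t\,dt .$$
The weight $\sigma$ is increasing, vanishes at $0$ and has at most polynomial growth. Euler's identity gives $v'=-nv/r+af(u)$. Together with the derivative of \eqref{ode}, this yields
$$\mathcal Lu=a\big(uf'(u)-f(u)\big),\qquad \mathcal L(rv)=2af(u),\qquad \mathcal Lv=\frac{n}{r^2}\,v .$$
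We write $[w,\varphi]=\sigma(w\varphi'-w'\varphi)=-\sigma\varphi^2(w/\varphi)'$, and we set
$$P=[w,u],\qquad Q=[w,rv],\qquad S=[w,v].$$
If $\mathcal Lw=0$, then
\begin{equation}\label{PQS}
P'=\sigma a\big(uf'(u)-f(u)\big)w,\qquad Q'=2\sigma af(u)\,w,\qquad S'=\frac{\sigma n}{r^2}\,vw .
\end{equation}
If moreover $\sigma w'\to0$ at the origin, integrating $(\sigma w')'=-\sigma af'(u)w$ gives $|w'(r)|\le Cr\sup_{[0,r]}|w|$ for small $r$. Such a \emph{regular} solution is therefore determined by $w(0)$.

The following is the infinitesimal form of the first assertion of Proposition \ref{sep}.

\begin{lem}\label{Qpos}
If $u$ is admissible and $w$ is the regular solution with $w(0)=1$, then $Q>0$ in $(0,\rho)$.
\end{lem}

\begin{proof}
We have $P(0)=Q(0)=0$, and $Q>0$ for small $r>0$. Since $2P'=(g(u)-1)Q'$, an integration by parts gives
$$\big(g(u(r))-1\big)Q(r)-2P(r)=\int_0^rQ\,d(g\circ u),$$
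which is nonnegative as long as $Q\ge0$. From $rv=Xu$ we get $Q=XP+\sigma uX'w$. Hence, by Corollary \ref{mono}, as long as $Q\ge0$ we have
$$Q'=\frac{2af(u)}{uX'}\,(Q-XP)\ge\frac{af(u)}{uX'}\,\big(2-(g(u)-1)X\big)\,Q .$$
The coefficient of $Q$ is locally bounded in $(0,\rho)$, so $Q$ cannot vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniq} (iii)]
We may assume that $u$ is radial. By \eqref{rot},
$$DF(D^2u)=a_1(r)\,\frac{x\otimes x}{r^2}+a_2(r)\Big(I-\frac{x\otimes x}{r^2}\Big).$$
It follows that $G$ is differentiable at $(v/r,f(u))$ for a.e.\ $r$, with $a=1/a_1$ and $n=(N-1)a_2/a_1$. For large $r$ we have $u''\ge-f(u)/\Lambda\ge\epsilon u$ with $\epsilon>0$. Hence $u$ decays exponentially. So does $v$, by convexity, and so does $v'$, by the equation.

Let $w(r)$ now denote the coefficient of the given solution along a spherical harmonic of degree $k$. It is bounded, and
$$\mathcal Lw=(1+c_k)\frac n{r^2}\,w,\qquad c_k=\frac{k(k+N-2)}{N-1}-1 .$$
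By interpolation, $w'$ is bounded near infinity and $rw'$ is bounded near $0$. Hence $S\to0$ at both ends of $(0,\infty)$, and $Q\to0$ at infinity.

Let $k\ge1$ and $\phi=w/v$. Then
$$S=-\sigma v^2\phi',\qquad S'=-c_k\,\frac{\sigma nv^2}{r^2}\,\phi .$$
If $k=1$, then $c_k=0$, so that $S\equiv0$ and $w$ is a multiple of $u'$. If $k\ge2$, then $c_k>0$. Suppose that $S$ has a positive maximum at $r_0$. Then $\phi$ is strictly decreasing near $r_0$. If $\phi(r_0)>0$, then $S$ is strictly decreasing near $r_0$; if $\phi(r_0)\le0$, then $S$ is strictly increasing to the right of $r_0$. Both are impossible. The same applies to $-w$, so $S\equiv0$ and $w\equiv0$.

Let $k=0$. Then $\sigma w'$ has a limit at $0$. This limit is zero, since otherwise $w'/r$ would not belong to $L^N(B(0,1))$. So $w$ is regular, and if $w\not\equiv0$ we may assume that $w(0)=1$. Since $S$ vanishes at both ends, \eqref{PQS} shows that $w$ has a first zero $\tau$, and $Q(\tau)>0$.

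By Lemma \ref{Qpos}, $w/(rv)$ is decreasing in $(0,\rho)$. Hence, at $r_0=\max\{\tau,\rho\}$, we have $Q(r_0)\ge0$, and $w<0$ in a right neighbourhood of $r_0$. Beyond $r_0$ we have $f(u)\le0$. As long as $w<0$, it follows that $Q'\ge0$ and that $w/(rv)$ is nonincreasing. Thus $w<0$ in $(r_0,\infty)$. Since $f(u)<0$ for large $r$, the function $Q$ has a positive limit, a contradiction.

It remains to consider Pucci's operators. They are differentiable at invertible matrices, so it suffices to show that $v'$ has at most countably many zeros. At a zero of $v'$, the function $Z=rf(u)/v$ equals the unique zero of $G(1,\cdot)$, which is positive. Thus $r<\rho$, and at that point $rZ'/Z=1-g(u)X$. A non isolated zero of $v'$ therefore satisfies $g(u)X=1$. By Corollary \ref{mono} and (f3), this equation holds at one point at most.
\end{proof}

\section{The critical exponent: proof of Theorem \ref{crit}}

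For $p>1$, let $u_p$ be the solution of \eqref{ode} with $f(s)=(s^+)^p$ and $\alpha=1$. Let $X_p,Y_p$ be the corresponding functions of Subsection \ref{plane}, and set
$$\mathcal E=\{p>1:\ u_p\hbox{ has a zero}\}.$$
The zeros of $u_p$ are simple, so $\mathcal E$ is open by Lemma \ref{ivp}. Moreover,
\begin{equation}\label{E}
p\in\mathcal E\iff\sup X_p>\nu .
\end{equation}
Indeed, $X_p\to\infty$ at a first zero of $u_p$. Conversely, the inequality $rX_p'\ge X_p(X_p-\nu)$ forces the positive function $X_p$ to blow up at a finite radius once it exceeds $\nu$. In particular, $\mathcal E=(1,\infty)$ if $\nu\le0$.

\begin{lem}\label{power}
Let $f$ and $u$ be as in Subsection \ref{plane}. If $g\ge p>1$ in $(b,c)$ and $\sup_{(0,\rho)}X>\nu$, then $p\in\mathcal E$.
\end{lem}

\begin{proof}
Suppose that $p\notin\mathcal E$, so that $0<X_p\le\nu$ in $(0,\infty)$. Let $(0,\bar r)$ be the maximal interval where $X_p'>0$, and let $\bar x\in(0,\nu]$ be the limit of $X_p$ at $\bar r$. By Lemma \ref{trap} we have $X'>0$ in $(0,\rho)$. Hence $Y$ is a function $Y_1(x)$ on an interval containing $(0,\bar x]$. Lemma \ref{comp}, with $g_2=p$, gives
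$$rX_p'\ge H\big(X_p,Y_1(X_p)\big)\longrightarrow H\big(\bar x,Y_1(\bar x)\big)>0\qquad\hbox{as }r\to\bar r .$$
If $\bar r<\infty$ this contradicts $X_p'(\bar r)=0$. If $\bar r=\infty$ it contradicts the boundedness of $X_p$.
\end{proof}

\begin{lem}\label{bounds}
If $\nu>0$, then $1+2/\nu\in\mathcal E$ and $\sup\mathcal E\le1+8\kappa/(\lambda\nu^2)$.
\end{lem}

\begin{proof}
Let $p=1+2/\nu$, and suppose that $X_p\le\nu$. Then $(p-1)X_p\le2$. Hence $Y_p$ is nondecreasing, and $X_p'>0$ by Lemma \ref{trap}. So $X_p\to\bar x\in(0,\nu]$ and $Y_p\to\bar y\in(0,\infty]$ as $r\to\infty$. The function $rX_p'=H(X_p,Y_p)$ has a limit, which must be $0$. This gives $\bar y<\infty$ and $\bar x<\nu$. But then $rY_p'/Y_p\ge2-2\bar x/\nu>0$, so that $\bar y=\infty$, a contradiction.

Now let $p>1$ be arbitrary. Comparing $v$ on $[0,r]$ with the function $t\mapsto t\,u_p(r)^p/\kappa$ by means of \eqref{sing}, we get $X_p\ge Y_p/\kappa$. By \eqref{XY} it follows that $Y_p\le2\kappa/(p-1)$. Therefore
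$$H\Big(\frac\nu2,Y_p\Big)\le-\frac{\nu^2}4+\frac{2\kappa}{\lambda(p-1)} .$$
If $p>1+8\kappa/(\lambda\nu^2)$ this is negative, and $X_p$ never reaches $\nu/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
By \eqref{E} and Lemma \ref{power}, if $q\in\mathcal E$ then $(1,q]\subset\mathcal E$. Since $\mathcal E$ is open and nonempty, $\mathcal E=(1,p^*)$ for some $p^*>1$. The bounds on $p^*$ follow from Lemma \ref{bounds}. Positive solutions in a ball are radial, and all positive radial solutions are rescalings of $u_p$. This proves (i).

Let $f$ be as in (ii), so that $g\ge p$. If there is an admissible solution, then $X(\rho)>\nu$ by Corollary \ref{mono}, and $p<p^*$ by Lemma \ref{power}. This proves the non existence statements.

Assume now that $p<p^*$. We use a shooting argument, with the energy
\begin{equation}\label{energy}
E=\frac{v^2}2+\Phi(u),\qquad\Phi(s)=\int_0^sG(0,f(t))\,dt .
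\end{equation}
By \eqref{G},
$$E'=v\,\big(G(v/r,f(u))-G(0,f(u))\big)\le0 .$$
The function $\Phi$ is negative in $(0,b]$ and increasing in $(b,\infty)$. For $\alpha>b$ we thus have $u\le\alpha$, and the solution is global. Moreover $v>0$ as long as $u>0$ and $E\ge0$. Indeed, at a first zero of $v$ we have $v'\le0$, so that $u\le b$ and $E<0$.

Let $\mathcal A$ be the set of $\alpha>b$ for which $u$ has a first zero $R(\alpha)$. Let $\mathcal B$ be the set of $\alpha>b$ for which $E$ becomes negative while $u$ is still positive. Since $E\ge0$ at a zero of $u$, these sets are disjoint. They are open, $R(\cdot)$ is continuous on $\mathcal A$, and $\mathcal B$ contains all $\alpha$ close to $b$.

The function $\alpha^{-1}u\big(r\sqrt{\alpha/f(\alpha)}\big)$ solves \eqref{ode} with initial value $1$ and nonlinearity $f_\alpha(s)=f(\alpha s)/f(\alpha)$. For $b/\alpha<s\le1$ we have
$$0<f_\alpha(s)=\exp\Big(-\int_{\alpha s}^\alpha\frac{g(t)}t\,dt\Big)\le s^p ,$$
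while $|f_\alpha|\le C/f(\alpha)$ for $s\le b/\alpha$. Also $f(\alpha)/\alpha\to\infty$ as $\alpha\to\infty$. Hence $f_\alpha\to(s^+)^p$ uniformly on $(-\infty,1]$. Since $p\in\mathcal E$, Lemma \ref{ivp} shows that all large $\alpha$ belong to $\mathcal A$, and that $R(\alpha)\to0$ as $\alpha\to\infty$.

Let $(\alpha_0,\infty)$ be the unbounded component of $\mathcal A$. Then $\alpha_0>b$ and $\alpha_0\notin\mathcal A\cup\mathcal B$. The corresponding solution is positive and has $E\ge0$, so it decreases to a limit $\ell\ge0$. As $v$ is bounded, we have $v'\to G(0,f(\ell))$, whence $f(\ell)=0$. As $\liminf v=0$, we also have $\Phi(\ell)\ge0$. Thus $\ell=0$, and we have found a ground state. Finally $R(\alpha)\to\infty$ as $\alpha\downarrow\alpha_0$, so $R(\cdot)$ takes every positive value.
\end{proof}

\section{Sign changing solutions: proof of Theorem \ref{nodal}}

In this section $N\ge3$, $1<p<\frac{N+2}{N-2}$, and $f(s)=|s|^{p-1}s-s$ on all of $\R$. We argue by contradiction. If $1$-node states were always unique, their derivative with respect to $\alpha$ would have at most two zeros. This bounds the integral of the coefficient $n$ of the linearized equation, and we construct an operator which violates the bound.

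We use two known facts about the Laplacian.
\begin{itemize}
\item Tang \cite{T}: there are $1<\beta_0<\beta_1<\cdots$ such that $\alpha=\beta_k$ gives the unique $k$-node state. For $\alpha\in(\beta_k,\beta_{k+1})$, the solution of \eqref{ode} has exactly $k+1$ zeros and does not tend to $0$.
\item Bartsch and Willem \cite{BW}: the functional
$$I(u)=\int_{\R^N}\Big(\frac{|\nabla u|^2+u^2}2-\frac{|u|^{p+1}}{p+1}\Big)$$
attains its minimum among the radial $H^1$ functions which change sign once and satisfy $I'(u^\pm)u^\pm=0$, and it does so at a $1$-node state.
\end{itemize}
We denote by $\bar u$ the $1$-node state of the Laplacian.

\subsection{A family of operators}

We may assume that $\eta<1$, and we are free to decrease $\eta$. Let $\mathcal X$ be the set of smooth nondecreasing functions $\chi:\R\to[0,\eta]$ such that $\chi(0)=0$ and $\chi'$ has compact support in $(0,\infty)$. For $\chi\in\mathcal X$ set
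$$\Theta(q,y)=y+q\,\chi(y/q)\ \hbox{ if }q>0,\qquad\Theta(q,y)=y\ \hbox{ if }q\le0 .$$
This function is Lipschitz and positively homogeneous. For some $C=C(\chi)$ it satisfies
$$1\le\Theta_y\le1+C,\qquad -C\le\Theta_q\le\eta .$$
Recalling that $\mu_2(M)$ is the second smallest eigenvalue, we define $F_\chi(M)$ by
$$\Theta\big(-\mu_2(M),-F_\chi(M)\big)=-\tr M .$$
Then \eqref{rot} and \eqref{hom} hold, and $|F_\chi(M)-\tr M|\le\eta\|M\|$. If $M'\ge0$, then $0\le\mu_2(M+M')-\mu_2(M)\le\tr M'$. It follows that
$$\frac{1-\eta}{1+C}\,\tr M'\le F_\chi(M+M')-F_\chi(M)\le(1+C)\tr M' ,$$
which is \eqref{ell}. Since $N\ge3$, for a radial function $\mu_2(D^2u)=u'/r$. Hence the function $G$ associated with $F_\chi$ is
$$G_\chi(q,y)=\Theta(q,y)-(N-1)q .$$

As $G_\chi(0,y)=y$, the energy \eqref{energy} is the usual one. For $\alpha>1$ it gives $|u|\le\alpha$, and then $|v|\le Cr$ with $C$ independent of $\chi$. By Lemma \ref{ivp}~(ii), solutions depend continuously in $C^1_{\rm loc}$ on $(\alpha,\chi)$, when $\mathcal X$ carries the uniform norm.

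Consider a solution with exactly one zero $z$ and with $E\ge0$ everywhere. At its critical points $|u|>1$, so they are strict local maxima of $|u|$. Hence $u$ is eventually monotone, and its limit is $0$ as in the previous section. Thus $u$ is a $1$-node state, and it has exactly one critical point $r_c>0$, with $r_c>z$.

From now on we assume, for a contradiction, that
\begin{equation}\label{hyp}
\hbox{for every $\chi\in\mathcal X$, the operator $F_\chi$ has at most one $1$-node state.}
\end{equation}

Fix $\alpha_-\in(\beta_0,\beta_1)$ and $\alpha_+\in(\beta_1,\beta_2)$. We say that $(\alpha,\chi)$ is of type A if $u$ has at least two zeros, and of type B if $u$ has exactly one zero and $E$ becomes negative. No zero can occur once $E<0$, so both conditions are open in $(\alpha,\chi)$. If $\eta$ is small, then for all $\chi\in\mathcal X$ the value $\alpha_-$ is of type B, the value $\alpha_+$ is of type A, and every solution with $\alpha\in[\alpha_-,\alpha_+]$ has a zero. A value in this interval which is of neither type gives a $1$-node state.

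By \eqref{hyp} and connectedness there is exactly one such value $\alpha_\chi$, and
\begin{equation}\label{order}
\alpha\hbox{ is of type B if }\alpha_-\le\alpha<\alpha_\chi,\qquad \alpha\hbox{ is of type A if }\alpha_\chi<\alpha\le\alpha_+ .
\end{equation}
Since both types are open, $\alpha_\chi$ is continuous in $\chi$. So is the corresponding $1$-node state $u_\chi$, and $u_\chi=\bar u$ when $\chi=0$.

\subsection{The zeros of the variation}

The function $G_\chi$ is smooth for $q\ne0$, so Subsection \ref{lin} applies to $u_\chi$. By Lemma \ref{ivp}~(ii) and the equation, the difference quotients of $u$ with respect to $\alpha$ at $\alpha_\chi$ are locally bounded in $C^2$. By dominated convergence, each of their limits is a regular solution of $\mathcal Lw=0$ with $w(0)=1$. Hence they converge in $C^1_{\rm loc}$ to the unique such solution, which we call $w_\chi$. The same compactness argument shows that, for fixed $\chi$, the map $\theta\mapsto w_{\theta\chi}$ is continuous from $[0,1]$ to $C^1_{\rm loc}$.

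\begin{lem}\label{two}
For every $\chi\in\mathcal X$, the function $w_\chi$ has at most two zeros.
\end{lem}

\begin{proof}
For $\chi=0$ this is the usual bound on the Morse index of a least energy nodal solution, see \cite{BWe}; we include the argument. If $w_0$ had three zeros, by Sturm's theory $I''(\bar u)$ would be negative definite on a three dimensional space of radial test functions. Choose $\varphi\ne0$ in this space with $I''(\bar u)(\varphi,\bar u^\pm)=0$.

For small $\epsilon$ the function $u_\epsilon=\bar u+\epsilon\varphi$ changes sign once. Since $u_\epsilon^\pm\to\bar u^\pm$ in $H^1$, we have $I'(u_\epsilon)u_\epsilon^\pm=o(\epsilon)$. Hence there are $t_\pm=1+o(\epsilon)$ such that $t_+u_\epsilon^+-t_-u_\epsilon^-$ satisfies the constraints of the minimum problem, and
$$I(t_+u_\epsilon^+-t_-u_\epsilon^-)=I(u_\epsilon)+o(\epsilon^2)=I(\bar u)+\frac{\epsilon^2}2I''(\bar u)(\varphi,\varphi)+o(\epsilon^2)<I(\bar u).$$
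This is impossible.

Now let $\chi$ be arbitrary, and fix $\delta>0$ such that $f$ is decreasing in $[-\delta,0]$. We claim that a third zero $\tau$ of $w_\chi$ cannot lie in a half line $[R,\infty)$ on which $-\delta<u_\chi<0$. Indeed $w_\chi'(\tau)<0$, so that $w_\chi<0$ and $w_\chi'<0$ at some $r_0>\tau$. For $\alpha$ slightly less than $\alpha_\chi$, the solution $u$ then satisfies
$$u_\chi(r_0)<u(r_0)<0,\qquad u_\chi'(r_0)<u'(r_0).$$
By \eqref{order}, $u<0$ in $[r_0,\infty)$. Lemma \ref{tail}, with $\tilde u=u_\chi$, shows that $u-u_\chi$ has a positive limit. This is absurd, since $u_\chi\to0$.

The set of $\theta\in[0,1]$ for which $w_{\theta\chi}$ has at least three zeros is open, because the zeros are simple. It is also closed. Indeed $u_{\theta\chi}$ is monotone beyond its critical point, so $R$ can be chosen locally uniformly in $\theta$, and by the claim the third zero cannot escape to infinity. This set does not contain $0$, so it is empty.
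\end{proof}

For the solution $u_\chi$, let $Z=rf(u)/v$ on $(0,r_c)$. There we have
\begin{equation}\label{Z}
\frac{rv'}v=Z-(N-1)+\chi(Z),\quad n=N-1-\chi(Z)+Z\chi'(Z),\quad Z'=\frac Zr\big(N-Z-\chi(Z)\big)-rf'(u).
\end{equation}

When $\chi=0$, consider the interval on which $\bar u$ decreases from $0$ to $-1$. The function $Z$ is positive inside it and vanishes at its ends. Fix $r_0<r_1<r_2$ inside this interval, in such a way that $\zeta_0=\max_{[r_1,r_2]}Z$ is larger than $Z(r_1)$ and $Z(r_2)$. After decreasing $\eta$ one last time, the following holds for all $\chi\in\mathcal X$:
\begin{itemize}
\item on $[r_0,r_2]$, the pair $(u_\chi,v_\chi)$ stays in a fixed compact subset of $(-1,0)\times(0,\infty)$;
\item the maximum of $Z$ on $[r_1,r_2]$ lies in $(\zeta_0/2,2\zeta_0)$ and is attained in $(r_1,r_2)$.
\end{itemize}

\begin{lem}\label{bound}
There is a constant $C_0$, independent of $\chi\in\mathcal X$, such that
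$$\int_{r_1}^{r_2}Z\,\chi'(Z)\,\frac{dr}r\le C_0 .$$
\end{lem}

\begin{proof}
We drop the index $\chi$, and we first locate the zeros of $w$. If $w$ were positive in $(0,z)$, then \eqref{PQS} would give $P(z)>0$, whereas $P(z)=\sigma wu'\le0$. So $w$ has a zero in $(0,z)$.

Let $\phi=w/v$. By \eqref{PQS},
\begin{equation}\label{phi}
(\sigma v^2\phi')'=-\frac{\sigma nv^2}{r^2}\,\phi\qquad\hbox{for }r\ne r_c .
\end{equation}
The function $\sigma v^2\phi'=-S$ is continuous across $r_c$. Its value there is $-\sigma wv'$, which has the sign of $w(r_c)$.

Suppose that $w$ has no zero in $(r_c,\infty)$. Up to a change of sign, $w<0$ and $\phi>0$ there. Then $\sigma v^2\phi'$ is nonpositive at $r_c$ and strictly decreasing afterwards. For large $r$ we have $|u|''\ge|u|/2$, so $v$ decays exponentially and $\sigma v^2$ is bounded. It follows that $\phi\to-\infty$, a contradiction.

By Lemma \ref{two}, $w$ has no other zeros. Thus $w<0$ in $[z,r_c]$. In $[z,r_c)$ we have $\phi<0$, and $\sigma v^2\phi'$ increases to a negative value. Hence
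$$m:=\frac{r\phi'}\phi>0\qquad\hbox{in }[z,r_c)\supset[r_0,r_2].$$
On $[r_0,r_2]$ we have $Z>0$, so that $rv'/v\ge1-N$ by \eqref{Z}. From \eqref{phi} we obtain
$$rm'=-n(1+m)+m\Big(1-\frac{2rv'}v-m\Big)\le-n(1+m)+m(2N-m).$$
Dropping the first term gives $(r^{2N}/m)'\ge r^{2N-1}$, and so
$$m(r_1)\le\frac{2N}{1-(r_0/r_1)^{2N}} .$$
Dividing instead by $r(1+m)$, integrating and using $m(r_2)>0$, we get
$$\int_{r_1}^{r_2}n\,\frac{dr}r\le\log\big(1+m(r_1)\big)+2N\log\frac{r_2}{r_1} .$$
Since $n\ge Z\chi'(Z)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nodal}]
Fix a smooth function $\omega$, nondecreasing from $0$ to $1$, such that $\omega'$ is supported in $[-2,2]$ and $\omega'\ge1/4$ in $[-1,1]$. For $k>4/\zeta_0$ and $\zeta\in[\zeta_0/2,2\zeta_0]$, the function
$$\chi(t)=\eta\,\omega\big(k(t-\zeta)\big)$$
belongs to $\mathcal X$. For fixed $k$, the number $\max_{[r_1,r_2]}Z$ depends continuously on $\zeta$ and lies in $(\zeta_0/2,2\zeta_0)$. By the intermediate value theorem we can choose $\zeta$ equal to this maximum. There is then $r_*\in(r_1,r_2)$ such that
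$$Z(r_*)=\zeta,\qquad Z'(r_*)=0 .$$

By the last equation in \eqref{Z}, $Z'$ is bounded on $[r_1,r_2]$ independently of $k$. Differentiating that equation, we find
$$|Z''|\le C\,(1+k|Z'|),$$
with $C$ independent of $k$.

Let $L>0$. For large $k$, the interval $[r_1,r_2]$ contains an interval $J$ of length $L/k$ having $r_*$ as an endpoint. By Gronwall's lemma, $1+k|Z'|\le e^{CL}$ on $J$. Hence, for large $k$,
$$|Z-\zeta|\le\frac{Le^{CL}}{k^2}\le\frac1k\qquad\hbox{on }J .$$
On $J$ we thus have $\chi'(Z)\ge\eta k/4$ and $Z\ge\zeta_0/4$, and Lemma \ref{bound} gives
$$C_0\ge\int_JZ\,\chi'(Z)\,\frac{dr}r\ge\frac{\eta\,\zeta_0}{16\,r_2}\,L .$$
Since $L$ is arbitrary, this is a contradiction. Therefore \eqref{hyp} is false, and some $F_\chi$ has at least two $1$-node states.
\end{proof}

\end{document}
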